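\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}

\title{\bf A short proof of cutoff in the Peres--Sousi tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres and Sousi gave the first sequence of trees on which the lazy simple random walk has total
variation cutoff. We give a short self-contained proof of their theorem. The mixing time, the bound
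on the window and the relaxation time all follow from one estimate of the Green function. The
computation also corrects the leading constant of the mixing time from $6$ to $2$.
\newline
MSC 2020 \emph{subject classifications.} Primary 60J10.
\end{abstract}

\section{Introduction}

Let $X$ be the lazy simple random walk on a finite tree: at each step it stays put with probability
$1/2$ and otherwise moves to a uniformly chosen neighbour. Its transition matrix $P$ is reversible
with respect to the distribution $\pi$ proportional to the degrees. For $0<\epsilon<1$ set
\[
d(t)=\max_x\|P^t(x,\cdot)-\pi\| \quad\text{and}\quad \tmix(\epsilon)=\min\{t\geq 0: d(t)\leq\epsilon\},
\]
where $\|\cdot\|$ is the total variation distance. A sequence of such walks has \emph{cutoff} if
$\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for every $\epsilon$.

We study the tree $\T$ of Peres and Sousi~\cite{PS}. Fix $k\geq2$ and put
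\[
n_j=2^{2^j},\qquad N=n_k^3,\qquad m=\lfloor k/2\rfloor.
\]
Start with the segment $\{0,1,\ldots,n_k\}$. Make $0$ the root of a binary tree $\T_0$ with $N$
vertices, and for $m\leq j\leq k$ make $n_j$ the root of a binary tree $\T_j$ with $N/n_j$ vertices.
The binary trees are filled level by level, so each is a complete binary tree with one extra leaf.

\begin{theorem}\label{thm:tree}
For every $0<\epsilon<1$ there is a constant $c_\epsilon$ such that for all $k$ the lazy simple
random walk on $\T$ satisfies
\[
|\tmix(\epsilon)-2Nk|\leq c_\epsilon N\sqrt{k}.
\]
In particular there is cutoff, $\tmix(\epsilon)\sim2Nk$, and
$\tmix(\epsilon)-\tmix(1-\epsilon)\leq(c_\epsilon+c_{1-\epsilon})N\sqrt k$.
\end{theorem}

This is~\cite[Theorem~1.1]{PS} with one correction. That paper, whose arXiv version we quote
throughout, states $\tmix(\epsilon)\sim6Nk$. The constant $6$ is incorrect, and we locate the extra
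factor of $3$ in Remark~\ref{rem:constant}.

As in~\cite{PS}, the plan is to show that the hitting time of $0$ is concentrated. Before that time
the walk spends on average $4N$ steps in each binary tree that it has to pass, and very few in the
trees behind it. In Section~\ref{sec:concentration} we see that this statement about means already
bounds the variance, and we deduce the lower bound on $\tmix(\epsilon)$. It also shows that the
stationary walk hits $0$ in mean time $O(N)$. In Section~\ref{sec:root} this gives the upper bound.

\begin{remark}
We know of two earlier proofs of cutoff on $\T$. The one in~\cite{PS} splits the hitting time into
excursions, estimates the covariances of the resulting delays, and then analyses a coupling in several
stages. Gantert, Nestoridi and Schmid~\cite[Corollary~4.5]{GNS}, working in continuous time, find the
orders of the mixing and relaxation times and apply the characterization of cutoff on trees due to Basu,
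Hermon and Peres~\cite[Theorem~1]{BHP}. That theorem also bounds the window, and its proof rests on
Starr's maximal inequality. Our proof of Theorem~\ref{thm:tree} needs no excursions, coupling, maximal
inequality or estimate of the spectral gap.
\end{remark}

\begin{remark}
Concentration of hitting times was used to prove cutoff in~\cite{DLP,LNS} before~\cite{PS}. See
also~\cite[Section~3]{HLP} for a reduction to the hitting time of a single state whose mass is bounded
below. Our three general tools are classical, and we prove each in a few lines. They are the formula for the
Green function of a tree (Claim~\ref{cl:green}), Kac's moment formula (Claim~\ref{cl:kac},
see~\cite{FP}), and the bound on mixing by hitting times from~\cite[Chapter~10]{LPW}
(Claim~\ref{cl:root}). Another expression for the variance in terms of the Green function is used
in~\cite{Chi} to prove lower bounds. Our contribution is to observe that these tools reduce the whole
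analysis of $\T$ to the count in Claim~\ref{cl:blocks}.
\end{remark}

Let $1=\lambda_1>\lambda_2\geq\cdots$ be the eigenvalues of $P$, which are nonnegative by laziness,
and let $\trel=(1-\lambda_2)^{-1}$. In Section~\ref{sec:relaxation} we show that the same count
recovers the other result of~\cite{PS}, which is not needed for Theorem~\ref{thm:tree}. Here and below
the constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ are universal.

\begin{theorem}[{\cite[Theorem~1.3]{PS}}]\label{thm:relax}
The lazy simple random walk on $\T$ has $\trel\asymp N$.
\end{theorem}

\section{Moments of the hitting time}\label{sec:concentration}

Let $\tau=\min\{t\geq0:X_t=0\}$ and $h(x)=\E_x[\tau]$.

\begin{lemma}\label{lem:concentration}
There is a universal constant $C$ such that for all $x\in\T$
\[
h(n_k)\geq2Nk-CN,\qquad h(x)\leq2Nk+CN,\qquad \Var_x(\tau)\leq CN^2k,\qquad \E_\pi[\tau]\leq CN.
\]
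\end{lemma}

Before proving the lemma we record two standard facts about the Green function
\[
G(x,y)=\E_x\Bigl[\,\sum_{t=0}^{\tau-1}\1(X_t=y)\Bigr].
\]
We write $G(x,A)=\sum_{y\in A}G(x,y)$, so that $h(x)=G(x,\T)$. Let $|x\wedge y|$ be the number of
edges shared by the paths from $0$ to $x$ and from $0$ to $y$.

\begin{claim}\label{cl:green}
For all $x,y$ we have $G(x,y)=2\deg(y)\,|x\wedge y|$.
\end{claim}

\begin{proof}[{\bf Proof}]
Fix $y$. The function $x\mapsto|x\wedge y|$ increases by $1$ along each edge of the path from $0$ to
$y$ and does not change along any other edge. Hence $f(x)=2\deg(y)|x\wedge y|$ satisfies $f(0)=0$ and
$(I-P)f(x)=\1(x=y)$ for $x\neq0$. By conditioning on the first step, so does $G(\cdot,y)$. The two
functions agree by the maximum principle.
\end{proof}

\begin{claim}\label{cl:kac}
For all $x$ we have $\E_x[\tau^2]\leq2\sum_yG(x,y)h(y)$.
\end{claim}

\begin{proof}[{\bf Proof}]
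Take expectations in $\tau^2\leq\tau(\tau+1)=2\sum_{t\geq0}\1(t<\tau)(\tau-t)$ and apply the Markov
property at time $t$.
\end{proof}

All degrees in $\T$ are at most $4$. Set $\delta=1/n_m$. Since $2^m\geq2m\geq k-1$, we have
\begin{equation}\label{eq:delta}
\delta\leq2^{1-k}\leq1/k.
\end{equation}
At most $n_k+\sum_{j=m}^kN/n_j\leq3\delta N$ vertices lie outside $\T_0$, and so
\begin{equation}\label{eq:mass}
\pi(\T\setminus\T_0)=O(\delta).
\end{equation}
We divide these vertices into the blocks
\[
B_m=\T_m\cup\{1,\ldots,n_m\}\quad\text{and}\quad B_j=\T_j\cup\{n_{j-1}+1,\ldots,n_j\},\quad m<j\leq k.
\]
Note that $G(x,y)=0$ when exactly one of $x,y$ lies in $\T_0$.

\begin{claim}\label{cl:blocks}
If $x\in\T_0$, then $G(x,\T_0)=O(N)$. If $x\in B_i$, then
\[
G(x,B_j)=
\begin{cases}
4N+O(\delta N)&\text{if } j<i,\\
O(N)&\text{if } j=i,\\
O(\delta N)&\text{if } j>i.
\end{cases}
\]
\end{claim}

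\begin{proof}[{\bf Proof}]
We use Claim~\ref{cl:green}. The whole segment contributes at most $8n_k^2\leq8\delta N$, so we may
replace $B_j$ by $\T_j$. For $m\leq j<k$ the degrees of the vertices of $\T_j$ add up to
$2(N/n_j-1)+2=2N/n_j$, and for $j=k$ the sum is $2N/n_k-1$.

If $j<i$, then $|x\wedge y|=n_j$ for all $y\in\T_j$, so $G(x,\T_j)=4N$.

If $j>i$, then $|x\wedge y|\leq n_{j-1}$ for all $y\in\T_j$, so
$G(x,\T_j)\leq4Nn_{j-1}/n_j=4N/n_{j-1}\leq4\delta N$.

For the two remaining bounds let $A$ be any of the binary trees, rooted at the point $a$ of the
segment. For $\ell\geq1$, the vertices $y\in A$ with $|x\wedge y|\geq a+\ell$ all lie in the subtree of
a single vertex at level $\ell$ of $A$, so there are at most $2^{-\ell}|A|$ of them. Summing over
$\ell$ gives $\sum_{y\in A}|x\wedge y|\leq(a+1)|A|\leq2N$. Hence $G(x,A)\leq16N$ for every $x$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{lem:concentration}}]
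On $\T_0$ we have $h=O(N)$ by Claim~\ref{cl:blocks}, and therefore $\E_x[\tau^2]=O(N^2)$ by
Claim~\ref{cl:kac}. For $x\in B_i$, summing Claim~\ref{cl:blocks} over $j$ and using $k\delta\leq1$ gives
\begin{equation}\label{eq:mean}
h(x)=4N(i-m)+O(N).
\end{equation}
Since $n_k\in B_k$ and $k-m=k/2+O(1)$, the first two bounds follow. Together with~\eqref{eq:mass} we
also get $\E_\pi[\tau]=O(N)+O(\delta Nk)=O(N)$.

It remains to bound the variance for $x\in B_i$. By Claim~\ref{cl:blocks} we have
$\sum_j|G(x,B_j)-4N\1(j<i)|=O(N)$, and we know that $\max h=O(Nk)$. Thus Claim~\ref{cl:kac}
and~\eqref{eq:mean} yield
\begin{align*}
\E_x[\tau^2]\leq2\sum_{j=m}^kG(x,B_j)\max_{B_j}h
&=2\sum_{j=m}^{i-1}4N\bigl(4N(j-m)+O(N)\bigr)+O(N^2k)\\
&=16N^2(i-m)^2+O(N^2k)\\
&=h(x)^2+O(N^2k).\qedhere
\end{align*}
\end{proof}

For $\gamma\geq2C$ let $t_\pm=2Nk\pm\gamma N\sqrt k$. By Lemma~\ref{lem:concentration}, both
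$h(n_k)-t_-$ and $t_+-\max h$ are at least $\gamma N\sqrt k/2$. Hence, by Chebyshev's inequality,
\begin{equation}\label{eq:tails}
\PP_{n_k}(\tau\leq t_-)\leq\frac{4C}{\gamma^2}\quad\text{and}\quad
\max_x\PP_x(\tau>t_+)\leq\frac{4C}{\gamma^2}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tree}} (lower bound)]
We argue as in~\cite{PS}. The walk started from $n_k$ stays outside $\T_0$ until time $\tau$. So for
every integer $0\leq t\leq t_-$, by~\eqref{eq:mass} and~\eqref{eq:tails},
\[
d(t)\geq\pi(\T_0)-\PP_{n_k}(\tau\leq t)\geq1-O(\delta)-\frac{4C}{\gamma^2}.
\]
Fix $\gamma\geq 2C$ with $4C/\gamma^2<1-\epsilon$. Then the right hand side exceeds $\epsilon$ for all
large $k$, and so $\tmix(\epsilon)\geq2Nk-\gamma N\sqrt k$. The finitely many other values of $k$ are
covered by increasing $c_\epsilon$.
\end{proof}

\begin{remark}\label{rem:constant}
Summing Claim~\ref{cl:green} over $y$ gives the exact value
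\[
\E_{n_k}[\tau]=2n_k^2+4\sum_{j=m}^k(N-n_j)=2Nk+O(N),
\]
which depends on the sizes of the attached trees but not on their shapes. In the proof
of~\cite[Lemma~2.1]{PS}, each arrival of the non-lazy walk at $n_j$ along the segment is charged a mean
delay of $3N/n_j-1$. For $j<k$ the delay consists on average of one excursion into $\T_j$, and the mean
length of such an excursion is $N/n_j-1$. This is the source of the factor $3$.
\end{remark}

\section{Mixing from the root}\label{sec:root}

Once the walk has reached $0$, it mixes in $O(N)$ further steps. This follows from
Lemma~\ref{lem:concentration} and the next estimate, which is taken from~\cite[Chapter~10]{LPW}.

\begin{claim}\label{cl:root}
For all $s\geq0$ we have $4\|P^s(0,\cdot)-\pi\|^2\leq\E_\pi[\tau]/(2s+1)$.
\end{claim}

\begin{proof}[{\bf Proof}]
Let $u_s=P^s(0,0)/\pi(0)-1$. If $(\varphi_i)$ is an orthonormal eigenbasis of $P$ in $L^2(\pi)$, then
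$u_s=\sum_{i\geq2}\lambda_i^s\varphi_i(0)^2$, so $u_s$ is nonnegative and nonincreasing in $s$.

The function $(P-I)h$ equals $-1$ away from $0$ and has mean zero under $\pi$, so it is
$\1_{\{0\}}/\pi(0)-1$. Hence $u_s=P^{s+1}h(0)-P^sh(0)$, and telescoping gives
$\sum_{s\geq0}u_s=\E_\pi[\tau]$. By Cauchy--Schwarz, reversibility and the monotonicity of $u$,
\[
4\|P^s(0,\cdot)-\pi\|^2\leq\sum_y\pi(y)\Bigl(\frac{P^s(0,y)}{\pi(y)}-1\Bigr)^2
=u_{2s}\leq\frac{\E_\pi[\tau]}{2s+1}.\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tree}} (upper bound)]
Fix $\gamma\geq 2C$ with $4C/\gamma^2\leq\epsilon/2$, and let $t=\lceil t_+\rceil$ and
$s=\lceil CN/\epsilon^2\rceil$. The strong Markov property at $\tau$ gives
\[
d(t+s)\leq\max_x\PP_x(\tau>t)+\sup_{r\geq s}\|P^r(0,\cdot)-\pi\|
\leq\frac{4C}{\gamma^2}+\frac12\sqrt{\frac{CN}{2s+1}}\leq\epsilon,
\]
where the second inequality uses~\eqref{eq:tails}, Claim~\ref{cl:root} and $\E_\pi[\tau]\leq CN$.
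Therefore $\tmix(\epsilon)\leq t+s\leq2Nk+c_\epsilon N\sqrt k$.
\end{proof}

\section{Relaxation time}\label{sec:relaxation}

Write $Gf(x)=\sum_yG(x,y)f(y)$. We bound $\trel$ from above by applying $G$ to a positive test
function, as in the Collatz--Wielandt bound for nonnegative matrices.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:relax}}]
Let $S$ be the subtree of a vertex at level $1$ of $\T_0$. Both $S$ and its complement have stationary
mass of order $1$, and they are joined by a single edge. The variational formula for $\lambda_2$ gives
\[
1-\lambda_2\leq\frac{\langle\1_S,(I-P)\1_S\rangle_\pi}{\pi(S)(1-\pi(S))}\lesssim\frac1N.
\]

For the other direction let $w=1$ on $\T_0$ and $w=2^j$ on $B_j$. By Claim~\ref{cl:blocks}
and~\eqref{eq:delta} we have $Gw\lesssim N$ on $\T_0$, while on $B_i$
\[
Gw\lesssim N\sum_{j=m}^{i}2^j+\delta N\sum_{j=i+1}^k2^j\lesssim N2^i.
\]
Thus $Gw\leq C'Nw$ for a universal constant $C'$.

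Let $f$ be an eigenfunction for $\lambda_2$, with its sign chosen so that $f(0)\leq0$. Since $f$ is
nonzero and has mean zero, we can scale it so that $\max(f/w)=1$. The functions $f-f(0)$ and
$(1-\lambda_2)Gf$ vanish at $0$ and have the same image under $I-P$ away from $0$, so they are equal.
Consequently
\[
f\leq f-f(0)=(1-\lambda_2)Gf\leq(1-\lambda_2)Gw\leq(1-\lambda_2)C'Nw.
\]
At a vertex where $f=w$ this reads $\trel\leq C'N$.
\end{proof}

\end{document}
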